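\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Capac}{\mathrm{Cap}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of metastability in the reversible inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, Dommers and Giardin\`a showed that the condensate of the reversible inclusion process moves on the time-scale $1/d_N$ on any finite graph, and exhibited two further time-scales, $N/d_N^2$ and $N^2/d_N^3$, on linear chains. We give a short, self-contained proof of their three theorems under the original hypotheses, correcting a factor $2$ in the second. The process is replaced, once and for all, by an electrical network with elementary conductances. On this network the required upper bounds come from a linear function, a truncated quadratic function and a truncated linear function.
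\end{abstract}

\section{Introduction}

The inclusion process is a system of $N$ mutually attracting particles on a finite graph $S$, which first appeared as the dual of a model of heat conduction \cite{GKR}. A particle at $x$ jumps to $y$ at rate $(d_N+\eta_y)r(x,y)$, where $\eta_y$ is the number of particles at $y$ and $r$ is the kernel of a reversible random walk. When $d_N$ is small the attraction wins, and the particles form a \emph{condensate} on a single site \cite{GRV11}. That site belongs to the set $S_\star$ on which the reversible measure of the walk is maximal.

The motion of the condensate was first described for symmetric kernels by Grosskinsky, Redig and Vafayi \cite{GRV13}. Bianchi, Dommers and Giardin\`a \cite{BDG} treated all reversible kernels. They proved that on the time-scale $1/d_N$ the condensate performs the underlying walk restricted to $S_\star$. They also showed, for linear chains, that crossing one site outside $S_\star$ takes a time of order $N/d_N^2$, and that crossing two or more takes a time of order $N^2/d_N^3$. Kim \cite{Kim2,Kim3} later determined the two slower dynamics on general graphs.

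In this paper we reprove the three theorems of \cite{BDG}. We keep the potential theoretic framework of \cite{BEGK,BL10}, in which the main work is to bound capacities from above. Our starting point is that, up to a uniform factor $1+o(1)$ and a normalization, the conductance of a jump between $x$ and $y$ is a product over sites. In this product the sites of $S_\star$ other than $x,y$ have total weight $1+o(1)$, and $x,y$ contribute only geometric factors. The energy of a linear function can therefore be summed over the whole configuration space at once. This settles the first time-scale with no cut-off and no decomposition into tubes. For the other two, it is enough to truncate a polynomial at two levels.

Section~\ref{sec-model} contains the model, the results and the general tools. The network is introduced in Section~\ref{sec-sets}, and Sections~\ref{sec-first}--\ref{sec-third} deal with one time-scale each.

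\section{Model and results}\label{sec-model}

\subsection{Reversible inclusion process}

Let $r$ be the jump rates of an irreducible random walk on a set $S$ of $\kappa<\infty$ sites, with $r(x,x)=0$. Let the walk be reversible with respect to $(m_x)_{x\in S}$, normalized by $\max_x m_x=1$, and put
\[
c_{xy}=m_xr(x,y)=c_{yx},\qquad S_\star=\{x\in S: m_x=1\},\qquad \kappa_\star=|S_\star|.
\]
Write $E_N=\{\eta\in\{0,1,\dots\}^S:\sum_x\eta_x=N\}$, and let $\delta_x$ be the configuration with a single particle, at $x$. The inclusion process $\eta(t)$ is the Markov chain on $E_N$ with generator
\[
L_NF(\eta)=\sum_{x,y\in S}\eta_x(d+\eta_y)\,r(x,y)\,[F(\eta-\delta_x+\delta_y)-F(\eta)],
\]
where $d=d_N>0$. Throughout the paper we assume that
\begin{equation}\label{eq-d}
d_N\log N\to0 ,
\end{equation}
and that $N\ge2$ is large enough for $d\le 1$. Limits are taken as $N\to\infty$, and $\sim$ means that the ratio tends to $1$.

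\subsection{Condensation and metastability}

The process is irreducible, and it is reversible with respect to the probability measure
\[
\mu_N(\eta)=\frac{m^\eta}{Z_N}\prod_{x\in S}w(\eta_x),\qquad
m^\eta=\prod_{x\in S}m_x^{\eta_x},\qquad
w(k)=\frac{\Gamma(k+d)}{k!\,\Gamma(d)}.
\]
The \emph{condensates} are the configurations $e_x=N\delta_x$ with $x\in S_\star$. All of them have the same mass $p_N=w(N)/Z_N$. Let $\Delta$ be the set of all other configurations.

\begin{proposition}\label{prop-cond}
We have $p_N\to1/\kappa_\star$ and $\mu_N(\Delta)\to0$.
\end{proposition}

\subsection{Results}

Let $\tau_x$ be the hitting time of $\{e_y:y\in S_\star\setminus\{x\}\}$; whenever it appears, we assume $\kappa_\star\ge2$. Deleting from the trajectory all the time spent in $\Delta$ gives the \emph{trace process} on the condensates. We denote its position by $X_N(t)\in S_\star$. Convergence of processes means weak convergence in the Skorokhod space $D(\mathbb R_+,S_\star)$. We say that $\Delta$ is \emph{negligible on the time-scale} $\theta_N$ if
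\[
\E_{e_x}\Big[\int_0^T\mathbf 1\{\eta(\theta_Ns)\in\Delta\}\,ds\Big]\to0
\qquad\text{for all }x\in S_\star,\ T>0 .
\]
The following are Theorems 2.3, 2.5 and 2.6 of \cite{BDG}, apart from the correction explained in Section~\ref{sec-disc}.

\begin{theorem}[First time-scale]\label{thm1}
Let $x\in S_\star$.
\begin{itemize}
\item[(i)] $d_N\,\E_{e_x}(\tau_x)\to\big(\sum_{y\in S_\star}r(x,y)\big)^{-1}$, where $1/0=\infty$.
\item[(ii)] Started from $x$, the process $X_N(t/d_N)$ converges to the Markov chain on $S_\star$ with rates $r(\cdot,\cdot)$ started from $x$. Moreover, $\Delta$ is negligible on the time-scale $1/d_N$.
\end{itemize}
\end{theorem}

The other two theorems concern the linear chain
\begin{equation}\label{eq-line}
S=\{1,\dots,\kappa\},\qquad r(x,y)>0\iff|x-y|=1,\qquad S_\star=\{1,\kappa\}.
\end{equation}
The sequence $d_N$ \emph{decays subexponentially} if $d_Ne^{\eps N}\to\infty$ for every $\eps>0$.

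\begin{theorem}[Second time-scale]\label{thm2}
Assume \eqref{eq-line} with $\kappa=3$, and let $d_N$ decay subexponentially. Let $x\in\{1,3\}$ and
\[
K=\Big(\frac1{r(1,2)}+\frac1{r(3,2)}\Big)^{-1}\frac1{1-m_2}.
\]
\begin{itemize}
\item[(i)] $\E_{e_x}(\tau_x)\sim N/(2Kd_N^2)$.
\item[(ii)] Started from $x$, the process $X_N(tN/d_N^2)$ converges to the Markov chain on $\{1,3\}$ that starts from $x$ and changes state at rate $2K$. Moreover, $\Delta$ is negligible on the time-scale $N/d_N^2$.
\end{itemize}
\end{theorem}

\begin{theorem}[Third time-scale]\label{thm3}
Assume \eqref{eq-line} with $\kappa\ge4$, and let $d_N$ decay subexponentially. There are constants $C_1,C_2\in(0,\infty)$ such that, for $x\in\{1,\kappa\}$ and all large $N$,
\[
C_1\le\frac{d_N^3}{N^2}\,\E_{e_x}(\tau_x)\le C_2 .
\]
\end{theorem}

\subsection{Discussion}\label{sec-disc}

\paragraph{The constant on the second time-scale.}
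The arXiv version of \cite[Theorem 2.5]{BDG} has $K$ where Theorem~\ref{thm2} has $2K$. The capacity computed in \cite[Section 5]{BDG} is $Kd_N^2/N$ to leading order, and we find the same value. The jump rate is this capacity divided by $p_N\to1/2$, and that last factor is missing from the printed statement. The rate $2K$ is also what the general formula of \cite[Theorem 2.10]{Kim2} gives for three sites.

\paragraph{Comparison with the original proof.}
The reduction to capacities, the asymptotics of $w$, the paths in our three lower bounds, and the linear and quadratic profiles all come from \cite{BDG}. Indexing jumps by configurations of $N-1$ particles is also a known device; see \cite[Section 5]{BDG} and \cite{KSau}.

The difference lies in the estimates. Following \cite{BL12}, the upper bounds in \cite{BDG} compose each profile with a smooth cut-off. On the first time-scale, the energy is then split over three kinds of regions and controlled through an inductive bound on partition functions. On the third, configurations are sorted by their occupied sites and a family of coefficients is optimized. None of these steps is needed here. In the lower bound on the second time-scale, we replace the nested Cauchy--Schwarz inequalities of \cite{BDG} by the fact that the minimizer is almost constant near each condensate. A fact of this kind is also used in \cite{Kim2}.

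\paragraph{Other approaches.}
Linear functions already enter the martingale problem of \cite{GRV13} for symmetric kernels. Kim and Seo \cite{KSeo} estimate the rates of the trace process directly for classes of non-reversible kernels. Kim and Lee \cite{KL} use resolvents to treat symmetric kernels on infinite graphs when $d_NN\log N\to0$. The papers \cite{Kim2,Kim3} construct test functions and test flows, in \cite{Kim3} from a resolvent equation on an infinite ladder graph. They obtain sharp constants on general graphs, which goes beyond \cite{BDG}; we do not reprove those extensions.

\subsection{Outline of the proof}

We first express rates and mean hitting times through capacities. This part is standard \cite{BEGK,BL10}, and we include the argument. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu_N)$, and let
\[
D_N(F)=-\langle F,L_NF\rangle=\frac12\sum_{x,y\in S}\sum_{\eta\in E_N}\mu_N(\eta)\,\eta_x(d+\eta_y)\,r(x,y)\,[F(\eta-\delta_x+\delta_y)-F(\eta)]^2 .
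\]
For $A\subseteq S_\star$, call $F$ \emph{admissible} for $A$ if $F(e_x)=\mathbf 1_A(x)$ for all $x\in S_\star$. Let $\Capac_N(A)$ be the minimum of $D_N$ over such functions.

Let $h_x(\eta)$ be the probability, starting from $\eta$, that $e_x$ is the first condensate visited. A jump from $e_x$ to $\eta$ leads to $e_y$ in the trace process with probability $h_y(\eta)$. By the strong Markov property, $X_N$ is therefore a Markov chain with rates
\[
R_N(x,y)=(L_Nh_y)(e_x),\qquad x\ne y
\]
(see also \cite[Section 6.1]{BL10}).

\begin{lemma}\label{lem-pot}
For distinct $x,y\in S_\star$,
\begin{align}
2p_NR_N(x,y)&=\Capac_N(\{x\})+\Capac_N(\{y\})-\Capac_N(\{x,y\}),\label{eq-rate}\\
\E_{e_x}(\tau_x)&=\langle h_x,1\rangle/\Capac_N(\{x\}).\label{eq-hit}
\end{align}
\end{lemma}

\begin{proof}
The function $h_A=\sum_{x\in A}h_x$ is admissible for $A$, and $L_Nh_A=0$ on $\Delta$. If $F$ is admissible too, then $F-h_A$ vanishes outside $\Delta$, so $D_N(F)=D_N(h_A)+D_N(F-h_A)$. Hence $\Capac_N(A)=D_N(h_A)$. Since $\langle h_x,L_Nh_y\rangle=p_N(L_Nh_y)(e_x)$, expanding $D_N(h_x+h_y)$ gives \eqref{eq-rate}.

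The function $g(\eta)=\E_\eta(\tau_x)$ and $h_x$ both vanish at the condensates other than $e_x$, and $L_Ng=-1$ everywhere else. Thus
\[
\langle h_x,1\rangle=-\langle h_x,L_Ng\rangle=-\langle L_Nh_x,g\rangle=-p_N(L_Nh_x)(e_x)\,g(e_x)=D_N(h_x)\,g(e_x).\qedhere
\]
\end{proof}

To prove that $X_N(\theta_Nt)$ converges, it suffices to prove that the rates $\theta_NR_N(x,y)$ converge. Indeed, two chains on $S_\star$ with the same starting point, whose rates differ by at most $\eps$, can be coupled to agree up to time $T$ with probability at least $1-\kappa\eps T$.

Lower bounds on capacities will follow from the series law, that is, from the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq-series}
\sum_{i=1}^nC_i\,[F(\eta^i)-F(\eta^{i-1})]^2\ \ge\ [F(\eta^n)-F(\eta^0)]^2\Big/\sum_{i=1}^n\frac1{C_i},\qquad C_i>0 .
\end{equation}
For upper bounds we use polynomials, truncated if necessary by
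\[
\chi_\eps(t)=\min\Big\{1,\max\Big\{0,\frac{t-\eps}{1-2\eps}\Big\}\Big\},\qquad 0<\eps<\tfrac12 .
\]
This function equals $0$ for $t\le\eps$ and $1$ for $t\ge1-\eps$, and its Lipschitz constant is $(1-2\eps)^{-1}$.

\section{Metastable sets}\label{sec-sets}

In this section we prove Proposition~\ref{prop-cond} and reduce the theorems to a problem on an explicit network. Set
\[
u(0)=1,\qquad u(k)=\frac dk\quad(k\ge1),\qquad U_N=\sum_{k=0}^Nu(k).
\]
By \eqref{eq-d}, $U_N\to1$. From the definition of $w$,
\[
(k+d)\,w(k)=(k+1)\,w(k+1)=d\prod_{i=1}^k\Big(1+\frac di\Big),
\]
and for $k\le N$ the product lies in $[1,e^{U_N-1}]$. So, uniformly in $0\le k\le N$,
\begin{equation}\label{eq-w}
(k+d)\,w(k)=(k+1)\,w(k+1)\sim d,\qquad w(k)\sim u(k).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-cond}]
Consider a configuration $\eta$ that occupies at least two sites. Some site $z$ has $\eta_z\ge N/\kappa$, and then $u(\eta_z)\le\kappa d/N$. The other coordinates are not all zero, and they determine $\eta_z$. By \eqref{eq-w}, all such configurations together contribute to $Z_N$ at most
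\[
(1+o(1))\,\kappa\cdot\frac{\kappa d}N\,\big(U_N^{\kappa-1}-1\big)=o(d/N).
\]
The configuration $N\delta_z$ contributes $m_z^Nw(N)\sim m_z^Nd/N$. Therefore $Z_N\sim\kappa_\star w(N)$.
\end{proof}

By stationarity, $\P_{e_x}(\eta(t)\in\Delta)\le\mu_N(\Delta)/p_N\to0$ uniformly in $t$. Hence
\begin{equation}\label{eq-negl}
\text{$\Delta$ is negligible on every time-scale.}
\end{equation}

We now define the network. For each $\xi\in E_{N-1}$ and each edge $\{x,y\}$, that is, each pair with $c_{xy}>0$, there is a \emph{bond} $(\xi;x,y)$ joining $\xi+\delta_x$ to $\xi+\delta_y$. Its conductance is
\begin{equation}\label{eq-C}
C_{xy}(\xi)=c_{xy}\,m^\xi\prod_{z\ne x,y}u(\xi_z).
\end{equation}
Put
\[
Q(F)=\sum_{\{x,y\}}\ \sum_{\xi\in E_{N-1}}C_{xy}(\xi)\,[F(\xi+\delta_x)-F(\xi+\delta_y)]^2,
\]
and let $q_N(A)$ be the minimum of $Q$ over the functions admissible for $A$.

\begin{proposition}\label{prop-net}
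For $A\subseteq S_\star$ and $x\in S_\star$,
\[
\frac{\Capac_N(A)}{p_N}=(1+o(1))\,dN\,q_N(A),\qquad \E_{e_x}(\tau_x)\sim\frac1{dN\,q_N(\{x\})} .
\]
\end{proposition}

\begin{proof}
For $\eta=\xi+\delta_x$, the coefficient $\mu_N(\eta)\eta_x(d+\eta_y)r(x,y)$ in $D_N$ equals
\[
\frac{c_{xy}\,m^\xi}{Z_N}\cdot(\xi_x+1)w(\xi_x+1)\cdot(\xi_y+d)w(\xi_y)\prod_{z\ne x,y}w(\xi_z).
\]
By \eqref{eq-w}, this is $(1+o(1))\,d^2C_{xy}(\xi)/Z_N$, uniformly over all bonds. Thus $D_N(F)=(1+o(1))\,d^2Q(F)/Z_N$ uniformly in $F$, and the first claim follows from $p_NZ_N=w(N)\sim d/N$. The second follows from \eqref{eq-hit} and Proposition~\ref{prop-cond}, because $p_N\le\langle h_x,1\rangle\le p_N+\mu_N(\Delta)$.
\end{proof}

\section{Dynamics of the condensate on the first time-scale}\label{sec-first}

For $A\subseteq S_\star$, let $\gamma(A)=\sum_{x\in A}\sum_{y\in S_\star\setminus A}r(x,y)$.

\subsection{Lower bound on capacities}

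\begin{proposition}\label{prop-1lb}
$Nq_N(A)\ge\gamma(A)$.
\end{proposition}

\begin{proof}
Let $x\in A$ and $y\in S_\star\setminus A$ be neighbors. The bonds $(\xi;x,y)$ with $\xi$ supported on $\{x,y\}$ form a path from $e_x$ to $e_y$. There are $N$ of them, each of conductance $r(x,y)$. By \eqref{eq-series}, they contribute at least $r(x,y)/N$ to $Q(F)$ for any admissible $F$. Different pairs use different bonds.
\end{proof}

\subsection{Upper bound on capacities}

\begin{proposition}\label{prop-1ub}
$\limsup Nq_N(A)\le\gamma(A)$.
\end{proposition}

\begin{proof}
Take $F(\eta)=N^{-1}\sum_{x\in A}\eta_x$. It changes by $1/N$ across the bonds $(\xi;x,y)$ with $x\in A$ and $y\in S\setminus A$, and it is constant across all others. Since $\xi_x$ is determined by the remaining coordinates, summing \eqref{eq-C} freely over those gives
\[
NQ(F)\le U_N^{\kappa-2}\sum_{x\in A}\ \sum_{y\in S\setminus A}r(x,y)\cdot\frac1N\sum_{k=0}^{N-1}m_y^k .
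\]
The last average equals $1$ if $y\in S_\star$ and tends to $0$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We have shown that $Nq_N(A)\to\gamma(A)$, so Proposition~\ref{prop-net} gives (i). Together with \eqref{eq-rate} and the symmetry of $r$ on $S_\star$, it also gives
\[
R_N(x,y)/d\to\tfrac12\big[\gamma(\{x\})+\gamma(\{y\})-\gamma(\{x,y\})\big]=r(x,y).
\]
This and \eqref{eq-negl} prove (ii).\qed

\section{Dynamics of the condensate on the second time-scale}\label{sec-second}

In this section the hypotheses are those of Theorem~\ref{thm2}. Write $a=1/r(1,2)$, $b=1/r(3,2)$ and $\rho=m_2<1$, so that $1/K=(a+b)(1-\rho)$. Let $q_N=q_N(\{1\})$, which equals $q_N(\{3\})$ by the substitution $F\mapsto1-F$. For $\xi=(j,\ell,k)$, the conductances are
\[
C_{12}(\xi)=\rho^\ell u(k)/a,\qquad C_{23}(\xi)=\rho^\ell u(j)/b .
\]

\subsection{Lower bound on capacities}

\begin{proposition}\label{prop-2lb}
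$\liminf N^2q_N/d\ge2K$.
\end{proposition}

\begin{proof}
Let $F=F_N$ be a minimizer for $q_N(\{1\})$. Pass to a subsequence that realizes the lower limit. We may assume that this limit is finite, and then $Q(F)\to0$.

Fix $\ell\ge0$. The configuration $(N-\ell,\ell,0)$ is joined to $e_1$ by $\ell$ bonds with conductances $\rho^i/a$, $0\le i<\ell$. These do not depend on $N$, so $Q(F)\to0$ forces $F(N-\ell,\ell,0)\to1$. In the same way, $F(0,\ell,N-\ell)\to0$.

The bonds with $\xi_2=\ell$ form a path between these two configurations:
\[
(N-\ell,\ell,0),\ (N-\ell-1,\ell+1,0),\ (N-\ell-1,\ell,1),\ \dots,\ (0,\ell,N-\ell).
\]
Its total resistance is
\[
\frac{a+b}{\rho^\ell}\sum_{k=0}^{N-1-\ell}\frac1{u(k)}\le\frac{a+b}{\rho^\ell}\cdot\frac{N^2}{2d}.
\]
By \eqref{eq-series}, it contributes at least $(1-o(1))\,2\rho^\ell/(a+b)$ to $N^2Q(F)/d$. Different values of $\ell$ use different bonds. Sum over $\ell\le L$, let $N\to\infty$, and then let $L\to\infty$.
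\end{proof}

\subsection{Upper bound on capacities}

\begin{proposition}\label{prop-2ub}
$\limsup N^2q_N/d\le2K$.
\end{proposition}

\begin{proof}
Take $F=\chi_\eps\circ G$, where
\[
G(\eta)=\frac{a(1-\alpha^2)+b\beta^2}{a+b},\qquad \alpha=\frac{\eta_2+\eta_3}N,\qquad\beta=\frac{\eta_1+\eta_2}N .
\]
Then $F(e_1)=1$ and $F(e_3)=0$. Consider a bond $(\xi;1,2)$ with $\xi=(j,\ell,k)$. Across it $\beta$ is constant, while $N\alpha$ passes from $k+\ell$ to $k+\ell+1$.

If $k=0$ and $\ell+1\le\eps N$, then $\beta=1$ and $\alpha\le\eps$ at both ends, so $F=1$ at both ends. The bonds with $k=0$ therefore contribute at most $\sum_{\ell>\eps N-1}\rho^\ell/a=O(\rho^{\eps N})$ to $Q(F)$. This is $o(d/N^2)$, because $d$ decays subexponentially.

The increment of $G$ across the bond has modulus $a(2k+2\ell+1)/((a+b)N^2)$. Hence the bonds with $k\ge1$ contribute at most
\[
\frac{ad}{(1-2\eps)^2(a+b)^2N^4}\sum_{\ell\ge0}\rho^\ell\sum_{k=1}^N\frac{(2k+2\ell+1)^2}k .
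\]
As $(2k+2\ell+1)^2/k\le4k+5(2\ell+1)^2$, the double sum is at most $2N^2/(1-\rho)+O(N)$.

Exchanging the sites $1,3$ and the constants $a,b$ turns $F$ into $1-F$. So the bonds $(\xi;2,3)$ obey the same estimates, with $a$ and $b$ exchanged. Adding the two contributions gives
\[
\limsup\frac{N^2}d\,Q(F)\le\frac{2}{(1-2\eps)^2(a+b)(1-\rho)}=\frac{2K}{(1-2\eps)^2},
\]
and it remains to let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The two bounds give $dNq_N\sim2Kd^2/N$, so (i) follows from Proposition~\ref{prop-net}. Since $\Capac_N(S_\star)=0$, the same proposition and \eqref{eq-rate} give $R_N(1,3)=R_N(3,1)\sim2Kd^2/N$. This and \eqref{eq-negl} prove (ii).\qed

\section{Dynamics of the condensate on the third time-scale}\label{sec-third}

The hypotheses are now those of Theorem~\ref{thm3}, and $q_N=q_N(\{1\})=q_N(\{\kappa\})$.

\subsection{Lower bound on capacities}

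\begin{proposition}\label{prop-3lb}
With $c=\min_{1\le x<\kappa}c_{x,x+1}$, we have $q_N\ge c\,d^2/(\kappa N^3)$.
\end{proposition}

\begin{proof}
Carry the particles from $1$ to $\kappa$ one after another. This is a path from $e_1$ to $e_\kappa$ with $(\kappa-1)N$ distinct bonds. On each of them $\xi$ is supported on $\{1,\kappa\}$, so the conductance \eqref{eq-C} is at least $c\,(d/N)^2$. Apply \eqref{eq-series}.
\end{proof}

\subsection{Upper bound on capacities}

\begin{proposition}\label{prop-3ub}
$q_N=O(d^2/N^3)$.
\end{proposition}

\begin{proof}
Take $F(\eta)=\chi_{1/3}\big((\eta_1+\eta_2)/N\big)$. It changes only across the bonds $(\xi;2,3)$ with
\[
N/3-1<\xi_1+\xi_2<2N/3,
\]
and there by at most $3/N$. Let $\ell=\xi_2+\dots+\xi_{\kappa-1}$ and $M=\max_{1<z<\kappa}m_z<1$. Since $\kappa\ge4$, neither $1$ nor $\kappa$ belongs to $\{2,3\}$, and so
\[
C_{23}(\xi)\le c_{23}\,M^\ell\,u(\xi_1)\,u(\xi_\kappa).
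\]
If $\ell\le N/6-1$, the constraint above forces $\xi_1,\xi_\kappa\ge N/6$, so that $u(\xi_1)u(\xi_\kappa)\le36d^2/N^2$. We sum over the at most $N$ values of $\xi_1$, and freely over $\xi_2,\dots,\xi_{\kappa-1}$. There are at most $N^\kappa$ remaining $\xi$, and each has $M^\ell\le M^{N/6-1}$. Altogether,
\[
Q(F)\le\frac{9c_{23}}{N^2}\Big(\frac{36\,d^2}{N(1-M)^{\kappa-2}}+N^\kappa M^{N/6-1}\Big).
\]
This is $O(d^2/N^3)$, because $d$ decays subexponentially.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By the two bounds, $dNq_N$ lies between positive constant multiples of $d^3/N^2$. Proposition~\ref{prop-net} now gives the result.\qed

\end{document}
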